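\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\begin{center}
{\LARGE\bf Strongly ergodic measure equivalence embeddings\\[0.5ex] of free groups: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Berendschot and Vaes constructed a weakly mixing, stably strongly ergodic measure equivalence embedding of $\F_2$ into every nonamenable locally compact, second countable group. We give a short proof of their theorem. We cut the underlying Bernoulli space into two halves, each of which splits off as a direct factor once the action is restricted to a suitable free subgroup. Both ergodicity properties then follow from the classical spectral gap of Bernoulli shifts.
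\end{abstract}

\section{Introduction}

By Ol'shanskii's solution of the von Neumann--Day problem \cite{Ols80}, a nonamenable group need not have a subgroup isomorphic to $\F_2$. It does always contain $\F_2$ in a measurable sense. The existence of a measure equivalence (ME) embedding of $\F_2$ into a nonamenable group $G$ was established by Gaboriau and Lyons \cite{GL07} for countable $G$, and by Gheysens and Monod \cite{GM15} for locally compact second countable (lcsc) $G$. Berendschot and Vaes \cite{BV22} then found an explicit embedding with strong ergodic properties, extending a construction of Bowen and Nevo \cite{BN13} for $\Z$. They used it to produce strongly ergodic type III actions of all nonamenable lcsc groups.

The purpose of this note is to give a simpler proof of their result, \cite[Theorem A]{BV22}. We write $\lambda$ for the left regular representation of $G$ and put $\lambda(\nu) = \int_G \lambda(g) \, d\nu(g)$. The other terminology is explained in Section \ref{sec.prelim}.

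\begin{letterthm}[Berendschot--Vaes]\label{thm.main}
Let $\nu$ be a probability measure in the Haar measure class of an lcsc group $G$, with $\|\lambda(\nu)\| < 1/3$. Let $\F_2 = \langle a,b \rangle$ act by shifts on $(X,\mu) = (G \times G,\nu \times \nu)^{\F_2}$, and let $\F_2 \times G$ act on $(\Om,\gamma) = (X \times G,\mu \times \nu)$ by
$$a \cdot (x,h) = (a \cdot x, (x_e)_1 h) \; , \quad b \cdot (x,h) = (b \cdot x, (x_e)_2 h) \; , \quad g \cdot (x,h) = (x,hg^{-1}) \quad (g \in G).$$
\begin{enumerate}
\item This action is an ME embedding of $\F_2$ into $G$.
\item The action of $G$ on $Y = \F_2 \backslash \Om$ is essentially free and weakly mixing.
\item For every strongly ergodic probability measure preserving (pmp) action $G \actson Z$, the diagonal action $G \actson Y \times Z$ is strongly ergodic. In particular, so is $G \actson Y$.
\end{enumerate}
\end{letterthm}

Such a measure $\nu$ exists exactly when $G$ is nonamenable. Indeed, Kesten's criterion, in the form of \cite[Th\'{e}or\`{e}me 4]{BC73}, says that a probability measure $\nu_0$ in the Haar class satisfies $\|\lambda(\nu_0)\| < 1$ if and only if $G$ is nonamenable. One then takes for $\nu$ a convolution power of $\nu_0$.

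The only earlier proof of Theorem \ref{thm.main} that we know is the original one, where most of the work goes into points 2 and 3. Weak mixing is deduced there from Kakutani's random ergodic theorem \cite{Kak50}, reproved as \cite[Lemma 3.3]{BV22}. Strong ergodicity needs a second random ergodic theorem, \cite[Lemma 3.5]{BV22}, which is proved by sorting the finite subsets of $\F_2$ according to their longest words and computing coefficients of a skew product representation. This is carried over to $G$ by four further results, \cite[Lemmas 2.2 and 2.3, Propositions 2.4 and 3.6]{BV22}.

We replace both random ergodic theorems by one observation. The task is to show that almost invariant functions on a skew product $X \times Z$ are almost independent of the variable $x \in X$. For a \emph{direct} product, this would be the classical spectral gap of Bernoulli shifts. Now write $X = X_- \times X_+$, where $X_+$ collects the coordinates indexed by words with positive exponent sum. On one nonabelian subgroup of $\F_2$, the skew product \emph{is} a direct product, namely $X_- \times (X_+ \times Z)$. On another, it is the direct product $X_+ \times (X_- \times Z)$. The first subgroup removes the dependence on $X_-$, the second removes the dependence on $X_+$, and no coordinate is left. Points 2 and 3 then follow together by a change of variables.

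Several ingredients are borrowed. Point 1 rests on the first moment estimate of \cite[Proposition 3.7]{BV22}, which was already short; we only make the fundamental domain explicit. The elements $b^k a^{-k}$ used below also occur in the proof of \cite[Lemma 3.5]{BV22}, there to prevent cancellation against longest words. What is new is the splitting of $X$ that they preserve. Its use resembles Hopf's argument with stable and unstable directions \cite{Hop39}. The final change of variables is the one behind \cite[Lemma 2.3]{BV22}. No result of \cite{BV22} is assumed.

\section{Preliminaries}\label{sec.prelim}

\subsection{Weak mixing and strong ergodicity}

All probability spaces are standard and all actions are Borel. For uniformly bounded sequences of functions on a probability space, we write $f_n \approx f'_n$ if $f_n - f'_n \to 0$ in measure, or equivalently in $L^1$, or in $L^2$. This relation depends only on the measure class, so it is preserved by nonsingular changes of variables. On a product space, it is also preserved by integrating out a variable.

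Let $G \actson (Y,\eta)$ be a nonsingular action of an lcsc group. We call a bounded sequence $F_n \in L^\infty(Y)$ \emph{almost invariant} if $\|F_n \circ g - F_n\|_1 \to 0$ uniformly for $g$ in compact subsets of $G$. The action is \emph{strongly ergodic} if every such sequence satisfies $F_n \approx t_n$ for a bounded sequence of scalars $t_n$, which may then be taken to be $\int F_n \, d\eta$. It is \emph{ergodic} if $L^\infty(Y)^G = \C 1$, and \emph{weakly mixing} if its diagonal product with each ergodic pmp action of $G$ is ergodic.

\subsection{Measure equivalence embeddings}

We follow \cite[Definition 2.1]{BV22}. An \emph{ME embedding} of a countable group $\Gamma$ into $G$ is a nonsingular action $\Gamma \times G \actson \Om$ with two properties. First, there are nonsingular isomorphisms $\Om \cong \Gamma \times Y$ of $\Gamma$-spaces and $\Om \cong G \times X$ of $G$-spaces, where each group carries its Haar class and acts by left translation on the first factor only. Second, the resulting action of $\Gamma$ on $X = \Om/G$ preserves a probability measure in the given measure class. One writes $Y = \Gamma \backslash \Om$.

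\subsection{Spectral gap of Bernoulli shifts}

The next lemma is classical; see \cite{LR81,KT08,Pop08}. We recall the usual proof.

\begin{lemma}\label{lem.gap}
Let a nonabelian free group $\Lambda$ act freely on a nonempty countable set $I$, and by shifts on a product probability space $B = B_0^I$. Let $\Lambda \actson W$ be any pmp action, and let $E$ denote integration over $B$. If $\xi_n \in L^\infty(B \times W)$ is almost invariant for the diagonal action, then $\xi_n \approx E \xi_n$.
\end{lemma}

\begin{proof}
Take an orthonormal basis of $L^2(B_0)$ containing $1$. The finite products of basis functions in distinct coordinates, other than the constant $1$, form an orthonormal basis $\cB$ of $L^2(B) \ominus \C 1$. The group $\Lambda$ permutes $\cB$. It does so freely, because a nontrivial element has infinite order and so preserves no nonempty finite subset of $I$. Thus $\ell^2(\cB)$ is a multiple of the regular representation of $\Lambda$.

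Expand $\xi_n - E\xi_n = \sum_{u \in \cB} u \ot \xi_{n,u}$ with $\xi_{n,u} \in L^2(W)$, and define $r_n \in \ell^2(\cB)$ by $r_n(u) = \|\xi_{n,u}\|_2$. By the triangle inequality, $\|w \cdot r_n - r_n\|_2 \leq \|\xi_n \circ w - \xi_n\|_2 \to 0$ for all $w \in \Lambda$. As $\Lambda$ is nonamenable, this forces $\|\xi_n - E \xi_n\|_2 = \|r_n\|_2 \to 0$.
\end{proof}

\section{The embedding and its ergodic properties}

We keep the notation of Theorem \ref{thm.main}, put $\Gamma = \F_2$ and fix a left Haar measure $m$ on $G$. The shift is $(w \cdot x)_v = x_{w^{-1}v}$. The action of $\Gamma$ on $\Om$ has the form $w \cdot (x,h) = (w \cdot x,\al(w,x)h)$, where $\al : \Gamma \times X \to G$ is determined by
\begin{equation}\label{eq.cocycle}
\al(a,x) = (x_e)_1 \; , \quad \al(b,x) = (x_e)_2 \; , \quad \al(vw,x) = \al(v,w \cdot x) \, \al(w,x) \; .
\end{equation}

\subsection{A random ergodic theorem by splitting}

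\begin{lemma}\label{lem.split}
Let $G \actson (Z,\zeta)$ be pmp and let $\xi_n \in L^\infty(X \times Z)$ be almost invariant for the skew product action $w \cdot (x,z) = (w \cdot x,\al(w,x) \cdot z)$ of $\Gamma$. Put $H_n(z) = \int_X \xi_n(x,z) \, d\mu(x)$. Then $\xi_n(x,z) \approx H_n(z)$, and $(H_n)$ is almost invariant for $G \actson Z$.
\end{lemma}

\begin{proof}
Let $\ell : \Gamma \to \Z$ be the homomorphism with $\ell(a) = \ell(b) = 1$. Write $X = X_- \times X_+$, where
$$x_- = (x_v)_{\ell(v) \leq 0} \quad\text{and}\quad x_+ = (x_v)_{\ell(v) \geq 1} \; .$$
The group $\Ker \ell$ acts freely on both index sets and shifts $x_-$ and $x_+$ separately. So by \eqref{eq.cocycle},
$$\Lambda_\pm = \{ w \in \Ker \ell \mid \al(w,x) \text{ depends only on } x_\pm \}$$
are subgroups. We check that they are nonabelian. For $k \geq 1$,
$$\al(a^{-k},x) = (x_{a^k})_1^{-1} \cdots (x_a)_1^{-1} \quad\text{and}\quad \al(a^k,x) = (x_{a^{1-k}})_1 \cdots (x_e)_1$$
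depend only on $x_+$ and only on $x_-$, respectively. The same holds with $b$ in place of $a$. For $k \in \Z$, the element $c_k = b^k a^{-k}$ lies in $\Ker \ell$ and satisfies
$$\al(c_k,x) = \al(b^{-k},c_k \cdot x)^{-1} \, \al(a^{-k},x) \; .$$
Hence $c_1,c_2 \in \Lambda_+$ and $c_{-1},c_{-2} \in \Lambda_-$. Neither pair commutes, so $\Lambda_+$ and $\Lambda_-$ are nonabelian free groups.

By the definition of $\Lambda_+$, its action on $X \times Z$ is the diagonal product of the shift on $X_-$ and a pmp action on $X_+ \times Z$. Denoting integration over $X_\pm$ by $E_\pm$, Lemma \ref{lem.gap} gives $\xi_n \approx E_- \xi_n$. In the same way, $\Lambda_-$ gives $\xi_n \approx E_+ \xi_n$. Therefore
$$\xi_n \approx E_+ \xi_n \approx E_+ E_- \xi_n = H_n \; .$$

Almost invariance under $a$ now reads $H_n((x_e)_1 \cdot z) \approx H_n(z)$. So the uniformly bounded functions $d_n(g) = \|H_n \circ g - H_n\|_1$ tend to $0$ in $\nu$-measure, and hence in $m$-measure on compact sets. Since $\zeta$ is invariant, $d_n(g) \leq d_n(gh) + d_n(h)$. Integrating over $h$ in any compact set $K$ of positive measure, we get
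\[
m(K) \, \sup_{g \in K} d_n(g) \leq \int_{KK} d_n \, dm + \int_K d_n \, dm \to 0 \; . \qedhere
\]
\end{proof}

\subsection{Construction of a fundamental domain}

\begin{lemma}\label{lem.domain}
There are a conull $\Gamma$-invariant Borel set $X' \subset X$ on which $\Gamma$ acts freely, and a Borel set $Y \subset X' \times G$ that meets each $\Gamma$-orbit in $X' \times G$ exactly once.
\end{lemma}

\begin{proof}
Choose a strictly positive unit vector $\phi \in L^2(G)$. The function $\psi(g) = \langle \lambda(g)\phi,\phi \rangle$ is continuous, strictly positive and vanishes at infinity. So $\psi(g) \to 0$ if and only if $g \to \infty$ in $G$.

For $v \in \Gamma$, label the edges $v \to av$ and $v \to bv$ of the Cayley tree by $(x_{v^{-1}})_1$ and $(x_{v^{-1}})_2$. These labels are independent with law $\nu$. By \eqref{eq.cocycle}, $\al(w,x)$ is the product of the labels of the $|w|$ distinct edges leading from $e$ to $w$, a label being inverted when its edge is traversed backwards. Hence $\int_X \lambda(\al(w,x)) \, d\mu(x)$ is a product of $|w|$ operators, each equal to $\lambda(\nu)$ or $\lambda(\nu)^*$. It follows that
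$$\int_X \sum_{w \in \Gamma} \psi(\al(w,x)) \, d\mu(x) \leq 1 + \sum_{n \geq 1} 4 \cdot 3^{n-1} \, \|\lambda(\nu)\|^n < \infty \; .$$
Thus for a.e.\ $x$, we have $\al(w,x) \to \infty$ as $|w| \to \infty$. Also, a.e.\ $x$ has trivial stabilizer: a point fixed by $w \neq e$ is constant on the infinite set $w^\Z$, while $\nu$ is not a point mass. Let $X'$ be the conull Borel set of points with both properties. It is $\Gamma$-invariant by \eqref{eq.cocycle}.

On each $\Gamma$-orbit in $X' \times G$, the positive function $(x,h) \mapsto \psi(h)$ tends to zero at infinity. It therefore attains its maximum, at finitely many points. Let $Y$ consist of the least of these points in each orbit, for a fixed Borel linear order on $\Om$. Membership of $Y$ is expressed by countably many Borel conditions, one for each $w \in \Gamma$, so $Y$ is Borel.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

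\begin{proof}
\emph{Point 1 and essential freeness.} Take $X'$ and $Y$ from Lemma \ref{lem.domain} and discard the $(\Gamma \times G)$-invariant null set $(X \setminus X') \times G$. Let $p : \Om \to Y$ be the Borel map sending a point to the representative of its $\Gamma$-orbit, and put $\eta = p_* \gamma$. The measure $\mu \times m \sim \gamma$ is preserved by $\Gamma$ and scaled by $G$. So the action $\Gamma \times G \actson \Om$ is nonsingular, and
$$\Gamma \times Y \to \Om : (w,y) \mapsto w \cdot y \qquad\text{and}\qquad G \times X \to \Om : (g,x) \mapsto (x,g^{-1})$$
are equivariant nonsingular isomorphisms. Since $\mu$ is $\Gamma$-invariant, point 1 holds.

The action $G \actson (Y,\eta)$ is given by $g \cdot p(x,h) = p(x,hg^{-1})$. If $g$ fixes $p(x,h)$, then $(x,hg^{-1}) = w \cdot (x,h)$ for some $w \in \Gamma$. The first coordinate gives $w = e$, and the second then gives $g = e$. So this action is free.

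\medskip\noindent
\emph{Weak mixing and strong ergodicity.} Let $G \actson (Z,\zeta)$ be any pmp action. The map
$$q : X \times G \times Z \to Y \times Z : q(x,h,z) = (p(x,h),h^{-1} \cdot z)$$
sends $\mu \times \nu \times \zeta$ to $\eta \times \zeta$ and satisfies $g \cdot q(x,h,z) = q(x,hg^{-1},z)$. It is invariant under the nonsingular $\Gamma$-action $w \cdot (x,h,z) = (w \cdot x,\al(w,x)h,\al(w,x) \cdot z)$.

Let $F_n \in L^\infty(Y \times Z)$ be almost invariant under $G$. Define
$$f_n = F_n \circ q \; , \quad \xi_n(x,z) = \int_G f_n(x,k,z) \, d\nu(k) \; , \quad H_n(z) = \int_X \xi_n(x,z) \, d\mu(x) \; .$$
By dominated convergence, $\int_G \|F_n \circ g - F_n\|_1 \, d\nu(g) \to 0$. This means that $f_n(x,hg^{-1},z) \approx f_n(x,h,z)$ as functions of $(g,x,h,z)$. The nonsingular substitution $g = k^{-1}h$ turns this into $f_n(x,k,z) \approx f_n(x,h,z)$. Integrating over $k$, we obtain
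$$\xi_n(x,z) \approx f_n(x,h,z) \; .$$
As $f_n$ is $\Gamma$-invariant, it follows that $\xi_n \circ w \approx f_n \approx \xi_n$ for all $w \in \Gamma$. By Lemma \ref{lem.split},
\begin{equation}\label{eq.final}
F_n(q(x,h,z)) \approx H_n(z) \quad\text{and $(H_n)$ is almost invariant for $G \actson Z$.}
\end{equation}

Suppose that $G \actson Z$ is ergodic and that $F \in L^\infty(Y \times Z)$ is $G$-invariant. Take $F_n = F$ for all $n$. Then $H_n = H$ does not depend on $n$, and \eqref{eq.final} says that $F \circ q = H$ a.e.\ and that $H$ is $G$-invariant. So $H$ is constant, and hence so is $F$. This proves point 2.

Suppose that $G \actson Z$ is strongly ergodic. Then \eqref{eq.final} gives $F_n \circ q \approx H_n \approx t_n$ for a bounded sequence of scalars $t_n$. Since $q$ is measure preserving, $F_n \approx t_n$. This proves point 3, the last assertion being the case where $Z$ is a single point.
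\end{proof}

\begin{thebibliography}{GM15}\setlength{\itemsep}{0pt}

\bibitem[BV22]{BV22} T. Berendschot and S. Vaes, Measure equivalence embeddings of free groups and free group factors. arXiv:2212.11704.

\bibitem[BC73]{BC73} C. Berg and J.P.R. Christensen, Sur la norme des op\'{e}rateurs de convolution. {\it Invent. Math.} {\bf 23} (1974), 173--178.

\bibitem[BN13]{BN13} L. Bowen and A. Nevo, Amenable equivalence relations and the construction of ergodic averages for group actions. {\it J. Anal. Math.} {\bf 126} (2015), 359--388.

\bibitem[GL07]{GL07} D. Gaboriau and R. Lyons, A measurable-group-theoretic solution to von Neumann's problem. {\it Invent. Math.} {\bf 177} (2009), 533--540.

\bibitem[GM15]{GM15} M. Gheysens and N. Monod, Fixed points for bounded orbits in Hilbert spaces. {\it Ann. Sci. \'{E}c. Norm. Sup\'{e}r.} {\bf 50} (2017), 131--156.

\bibitem[Hop39]{Hop39} E. Hopf, Statistik der geod\"{a}tischen Linien in Mannigfaltigkeiten negativer Kr\"{u}mmung. {\it Ber. Verh. S\"{a}chs. Akad. Wiss. Leipzig} {\bf 91} (1939), 261--304.

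\bibitem[Kak50]{Kak50} S. Kakutani, Random ergodic theorems and Markoff processes with a stable distribution. In {\it Proceedings of the Second Berkeley Symposium on Mathematical Statistics and Probability}, University of California Press, 1951, pp.\ 247--261.

\bibitem[KT08]{KT08} A.S. Kechris and T. Tsankov, Amenable actions and almost invariant sets. {\it Proc. Amer. Math. Soc.} {\bf 136} (2008), 687--697.

\bibitem[LR81]{LR81} V. Losert and H. Rindler, Almost invariant sets. {\it Bull. London Math. Soc.} {\bf 13} (1981), 145--148.

\bibitem[Ols80]{Ols80} A.Yu. Ol'shanskii, On the question of the existence of an invariant mean on a group. {\it Uspekhi Mat. Nauk} {\bf 35} (1980), no.\ 4, 199--200.

\bibitem[Pop08]{Pop08} S. Popa, On the superrigidity of malleable actions with spectral gap. {\it J. Amer. Math. Soc.} {\bf 21} (2008), 981--1000.

\end{thebibliography}

\end{document}
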